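\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Star-shaped cross-sections do not bound the Gromov width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Give $\C^2$ its standard symplectic form $\omega$, and let $B(r)$ be the open ball of radius $r$. The Gromov width $w(D)$ of an open set $D\subset\C^2$ is the supremum of $\pi r^2$ over all symplectic embeddings $B(r)\to D$. Gromov's non-squeezing theorem \cite{gr} says that $w(\{|z_1|<R\})=\pi R^2$. We will compare $w(D)$ with
$$C(D)=\sup_{b\in\C}\ \mathrm{area}(D\cap\{z_2=b\}).$$

Examples of L.~Polterovich (see \cite[Proposition 8.2.4]{book}) and F.~Schlenk \cite{sch} show that $C(D)$ does not control $w(D)$ in general. The main theorem of R.~Hind's paper \cite[Theorem 1]{hind} asserts that $w(D)\le C(D)$ whenever the cross-sections $D\cap\{z_2=b\}$ are star-shaped about $z_1=0$. We set out to give a simpler proof of this assertion. No such proof can be given, because \emph{the assertion is false}.

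Here is a counterexample. Consider the bounded convex domain
$$D=\{\,|2z_1-\overline z_2|<\sqrt3,\ |z_2|<\sqrt3\,\}.$$
Its cross-sections are the round disks with radius $\sqrt3/2$ and center $\overline b/2$, where $|b|<\sqrt3$. Each contains $z_1=0$, so is star-shaped about that point, and $C(D)=3\pi/4$. The linear map
$$(z_1,z_2)\mapsto(\zeta_1,\zeta_2)=\tfrac1{\sqrt3}\,(2z_1+\overline z_2,\ 2z_2+\overline z_1)$$
is symplectic: in $\sum d\zeta_j\wedge d\overline\zeta_j$ the mixed terms cancel, leaving $\frac{4-1}{3}\sum dz_j\wedge d\overline z_j$. On $B(1)$ we have $|2\zeta_1-\overline\zeta_2|=\sqrt3\,|z_1|<\sqrt3$ and $|\zeta_2|<\sqrt{5/3}$. Thus $B(1)$ embeds in $D$, and $w(D)\ge\pi>C(D)$.

The assertion cannot be rescued by inserting a constant, or by confining $D$ to a cylinder.

\begin{theorem}\label{main}
Let $\epsilon>0$. There are domains $D,D'\subset\C^2$, all of whose cross-sections are star-shaped about $z_1=0$ and have area less than $\epsilon$, such that
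\begin{enumerate}
\item[(a)] $D\subset\{|z_1|<1\}$ and $w(D)>\pi-\epsilon$;
\item[(b)] $w(D')=\infty$.
\end{enumerate}
\end{theorem}

The argument in \cite{hind} has two parts. The first is an estimate, proved with holomorphic spheres, for domains whose cross-sections vary slowly. The second displaces an embedded ball from a family of parallel symplectic planes. P.~Haim-Kislev, Hind and Y.~Ostrover have already pointed out that the second part is incorrect, as a consequence of their theorem on symplectic barriers \cite[Theorem 1.3 and Remark 1.5]{bar}. Their remark concerns the proof, and we have not found a counterexample to the statement in the literature.

The first part survives. In section $2$ we prove a corrected inequality, in which a Poisson bracket term is added to $C(D)$. The proof uses one Hamiltonian flow and the non-squeezing theorem. It gives Theorem 2 and Corollary 3 of \cite{hind} at full strength, with an error term of optimal order. It also gives $w(D)\le C(D)$ when $D$ is in addition invariant under rotations of $z_2$. In section $3$ we prove Theorem \ref{main}.

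Several of the ideas are borrowed. The ellipsoid in the example above is of the kind found by Polterovich and used in \cite{bar}; we only observe that its cross-sections can be enlarged to contain the axis while staying small. The flow in section $2$ is the first step of the classical averaging method. A related estimate for stretched centrally symmetric convex bodies is \cite[Proposition 3.1]{quant}. The map in section $3$ is a variant of Schlenk's lifting construction \cite{sch} and of F.~Ziltener's shear \cite{zil}, arranged so that the cross-sections lie in thin sectors.

\section{Embedding estimate}

Write $z_1=\sqrt{2\rho}\,e^{i\theta}$ and $z_2=z=x+iy$, with $\theta\in S^1=\R/2\pi\mathbb Z$. Then $\omega=d\rho\wedge d\theta+dx\wedge dy$. For a positive function $f$ on $S^1\times\C$ let
$$D_f=\{\rho<f(\theta,z)\},$$
the axis $\{z_1=0\}$ being included. The cross-sections of $D_f$ are star-shaped about $z_1=0$, and $C(D_f)=\sup_z\int_0^{2\pi}f(\theta,z)\,d\theta$. We use $\nabla$ for the gradient in $z$, and $\{a,b\}=\p_xa\,\p_yb-\p_ya\,\p_xb$.

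\begin{theorem}\label{est}
Suppose that $f$ is smooth, that $f$ and $\nabla f$ are bounded, and that $\inf f>0$. Let
$$P=\sup_{\theta,\sigma,z}\big|\{f(\theta,\cdot),f(\sigma,\cdot)\}(z)\big|.$$
Then a Hamiltonian diffeomorphism of $\C^2$ maps $D_f$ into the cylinder $\{\pi|z_1|^2<C(D_f)+\frac{\pi^2}2P\}$. In particular
$$w(D_f)\le C(D_f)+\frac{\pi^2}{2}P.$$
\end{theorem}

Here are the consequences for the statements of \cite{hind}.

\begin{corollary}\label{cor}
(a) Let $0<K\le M$ and $0<t<1$. Consider a domain $D=\{|z_1|<c(\theta,z_2),\ |z_2|<M\}$, where $t\le c\le1$ and $c$ is $\frac1K$-Lipschitz in $z_2$. Then
$$w(D)\le C(D)+\frac{\pi^2}{2K^2}\qquad\mbox{and}\qquad w(D)<C(D)+3\sqrt{\frac{M}{tK^3}}.$$
For $L>0$, the Gromov width of $D$ with the form $d\rho\wedge d\theta+L\,dx\wedge dy$ is at most $C(D)+\pi^2/(2K^2L)$.

(b) Let $D$ be a domain whose nonempty cross-sections are star-shaped about $z_1=0$. If $D$ is invariant under the rotations $(z_1,z_2)\mapsto(z_1,e^{i\alpha}z_2)$, then $w(D)\le C(D)$.
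\end{corollary}

The second inequality in (a) is \cite[Theorem 2]{hind}. There the Lipschitz condition is written $|\p c/\p z_2|\le1/K$, and it is used in the sense stated here. Letting $L\to\infty$ in (a) gives \cite[Corollary 3]{hind}.

\medskip
{\bf Proof of Theorem \ref{est}}

Put $C=C(D_f)$ and $m=\inf f$. Let $\overline f(z)$ be the mean of $f(\cdot,z)$, so that $m\le\overline f\le C/2\pi$. Define
$$G(\theta,z)=\frac1{2\pi}\int_0^{2\pi}(\pi-\sigma)f(\theta-\sigma,z)\,d\sigma.$$
Integration by parts and the identity $\frac1{2\pi}\int_0^{2\pi}|\pi-\sigma|\,d\sigma=\frac\pi2$ give, respectively,
$$\p_\theta G=f-\overline f,\qquad |\{f,G\}|\le\frac\pi2P.$$

Choose a smooth function $\chi(\rho)$ equal to $0$ near $\rho=0$ and to $1$ for $\rho\ge m/2$. The Hamiltonian $\chi G$ is smooth on $\C^2$. Its vector field is bounded, so its flow exists for all time $s$. In the region $\{\rho>m/2\}$ the flow is
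$$\dot\rho=\overline f-f,\qquad\dot\theta=0,\qquad\dot x=-\p_yG,\qquad\dot y=\p_xG,$$
and hence $f$ changes along it at the rate $-\{f,G\}$.

For $0\le s\le1$ set
$$F_s=(1-s)f+\frac{sC}{2\pi}+\frac\pi2P\Big(s-\frac{s^2}2\Big).$$
Then $F_0=f$ and $F_s\ge m$. Along a trajectory in $\{\rho>m/2\}$ we have
$$\frac{d}{ds}(\rho-F_s)=\Big(\overline f-\frac C{2\pi}\Big)+(1-s)\Big(\{f,G\}-\frac\pi2P\Big)\le0.$$

Suppose that a trajectory starts in $D_f$ and first satisfies $\rho=F_s$ at a time $s_0\le1$. On a short interval ending at $s_0$ it lies in $\{\rho>m/2\}$, so $\rho-F_s$ is nonincreasing there. This is impossible, since $\rho-F_s$ is negative before $s_0$ and zero at $s_0$. Therefore the time-one map takes $D_f$ into $\{\rho<F_1\}$. As $2\pi\rho=\pi|z_1|^2$ and $2\pi F_1=C+\frac{\pi^2}2P$, this is the required cylinder. The bound on the width follows from non-squeezing. \qed

{\bf Proof of Corollary \ref{cor}}

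We first describe a smoothing. Given a bounded measurable function $f\ge0$ on $S^1\times\C$, put $f^\delta=\delta+f*\kappa_\delta$. Here $\kappa_\delta\ge0$ is smooth, has integral $1$, is supported in $\{|\theta|,|z|\le\delta\}$, and is invariant under rotations of $z$. Then $f^\delta$ satisfies the hypotheses of Theorem \ref{est}, and
$$C(D_{f^\delta})\le2\pi\delta+\sup_z\int_0^{2\pi}f\,d\theta.$$
A Lipschitz bound or a rotational symmetry in $z$ passes from $f$ to $f^\delta$.

Moreover, let $Q$ be a compact subset of an open set $U$ on which $\rho\le f$. For small $\delta$, rotating $z_1$ and translating $z$ by at most $\delta$ keeps $Q$ inside $U$. Averaging the resulting inequalities gives $\rho\le f*\kappa_\delta$ on $Q$, so $Q\subset D_{f^\delta}$. Below, $Q$ is the image of an arbitrary closed ball symplectically embedded in $D$.

(a) Choose $M'<M$ so that $Q\subset U=D\cap\{|z|<M'\}$. Let $f=c^2/2$ for $|z|\le M'$, and extend $f$ to all $z$ using the nearest point retraction onto this disk. Since $c\le1$, the function $f$ is $\frac1K$-Lipschitz in $z$. Hence $P\le K^{-2}$ for $f^\delta$. Applying Theorem \ref{est} and letting $\delta\to0$ gives the first inequality.

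Non-squeezing also gives $w(D)\le\pi$, while $C(D)\ge\pi t^2$. So if $e=w(D)-C(D)$ is positive, then
$$e^2\le\frac{\pi^2}{2K^2}\cdot\pi(1-t^2)\le\frac{\pi^3}{3\sqrt3}\cdot\frac1{tK^2}<\frac{9M}{tK^3},$$
where we used $t(1-t^2)\le\frac2{3\sqrt3}$, $\pi^3<27\sqrt3$ and $K\le M$. This is the second inequality. For the last claim, the substitution $z\mapsto\sqrt L\,z$ makes the form standard, preserves $C(D)$, and multiplies $K$ and $M$ by $\sqrt L$.

(b) Choose $N$ so that $Q\subset U=D\cap\{\rho<N\}$. Let $f(\theta,z)$ be the supremum of those $\rho$ with $(\rho,\theta,z)\in U$, or $0$ if there are none. This function is bounded, lower semicontinuous and invariant under rotations of $z$. Since the cross-sections are star-shaped, $\int_0^{2\pi} f\,d\theta\le C(D)$. The functions $f^\delta(\theta,\cdot)$ are all radial, so their Poisson brackets vanish and $P=0$. Apply Theorem \ref{est} and let $\delta\to0$. \qed

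\section{Proof of Theorem \ref{main}}

We construct domains whose width is bounded below by one value of a function $g$, whereas the areas of their cross-sections only see averages of $g$.

\begin{lemma}\label{shear}
Let $g:\R\to[0,\infty]$ be continuous with $g(0)>0$, let $k>0$, and put
$$f(\theta,x+iy)=2+g\big(y-k\sin(kx-\theta)\big).$$
Then $D_f$ is a domain, and
$$w(D_f)\ge2\pi g(0),\qquad C(D_f)=4\pi+\sup_y\int_0^{2\pi}g(y-k\sin u)\,du.$$
\end{lemma}

{\bf Proof} The set $D_f$ is open because $f$ is continuous and $f\ge2$. It is connected because each of its points is joined to the axis by a radial segment. The formula for $C(D_f)$ comes from substituting $u=kx-\theta$.

With the same $u$, define a map on $\{\rho>0\}$ by
$$\Psi(\rho,\theta,x,y)=(\rho+1+\sin u,\ \theta,\ x,\ y+k\sin u).$$
It preserves $u$, so it is injective. It is symplectic because
$$\Psi^*\omega-\omega=\cos u\,(du\wedge d\theta+k\,dx\wedge du)=\cos u\,(k\,dx\wedge d\theta-k\,dx\wedge d\theta)=0.$$

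Let $0<a<g(0)$, and choose $\delta>0$ such that $g>a$ on $(-\delta,\delta)$. The set
$$U=\{0<\rho<a,\ 0<\theta<2\pi\}\times\Big\{|x|<\frac{\pi a}{2\delta},\ |y|<\delta\Big\}$$
is a product of two rectangles of area $2\pi a$. A disk of smaller area admits an area and orientation preserving embedding into each rectangle, and a ball lies in the product of two disks of the same radius. Hence $w(U)\ge2\pi a$.

For $(\rho,\theta,x,y)\in U$, the value of $f$ at the image point is $2+g(y)>2+a$, and the first coordinate of the image point is $\rho+1+\sin u<2+a$. Thus $\Psi(U)\subset D_f$. Now let $a\to g(0)$. \qed

A dilation of $\C^2$ by a factor $\lambda$ keeps the cross-sections star-shaped about the axis, and multiplies both $w$ and $C$ by $\lambda^2$.

To prove (a), fix $A>0$ and a smooth function $g$ supported in $[-1,1]$ with $0\le g\le g(0)=A$. The integrand $g(y-k\sin u)$ vanishes unless $\sin u$ lies in an interval of length $2/k$. Since $\arcsin$ is uniformly continuous on $[-1,1]$, the measure of the set of such $u\in[0,2\pi]$ tends to $0$ as $k\to\infty$, uniformly in $y$. So for $k$ large Lemma \ref{shear} gives
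\begin{equation}\label{gap}
w(D_f)\ge2\pi A,\qquad C(D_f)\le5\pi,\qquad D_f\subset\{|z_1|^2<2A+4\}.
\end{equation}
Let $D$ be the dilation of $D_f$ with $\lambda^2=1/(2A+4)$. Then $D\subset\{|z_1|<1\}$, and
$$w(D)\ge\frac{\pi A}{A+2},\qquad C(D)\le\frac{5\pi}{2A+4}.$$
It remains to take $A$ large.

To prove (b), take $k=1$ and $g(s)=|s|^{-1/4}$. Then $g(0)=\infty$, so $w(D_f)=\infty$. By H\"older's inequality,
\begin{align*}
\int_0^{2\pi}g(y-\sin u)\,du&=2\int_{-1}^1\frac{dv}{|y-v|^{1/4}(1-v^2)^{1/2}}\\
&\le2\Big(\int_{-1}^1\frac{dv}{|y-v|^{3/4}}\Big)^{1/3}\Big(\int_{-1}^1\frac{dv}{(1-v^2)^{3/4}}\Big)^{2/3}.
\end{align*}
The first integral in the last line is at most $8$ for every $y$, and the second is finite. Hence $C(D_f)<\infty$, and a sufficiently small dilation of $D_f$ serves as $D'$. \qed

We finish by checking that the order $K^{-2}$ in Corollary \ref{cor}(a) is optimal. Fix $g$ and $k$ satisfying (\ref{gap}) with $A=3$, and let $\Lambda=\sup|\nabla f|$, which is finite. Replace $g$ by $g+N$ with $N\ge0$. This leaves $\Lambda$ unchanged, and Lemma \ref{shear} gives $w(D_f)-C(D_f)\ge\pi$ for every $N$. Dilating with $\lambda^2=1/(2N+10)$ produces a domain $\{|z_1|<c(\theta,z)\}$ with $\frac12\le c\le1$ and $|\nabla c|\le2\lambda\Lambda$. Putting $K=1/(2\lambda\Lambda)$, this domain has
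$$w-C\ge\pi\lambda^2=\frac{\pi}{4\Lambda^2K^2}.$$
At least half of this gap remains after intersecting with $\{|z|<M\}$ for $M$ large, and $K\to\infty$ as $N\to\infty$.

\end{document}
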